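\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Fermion Systems in Discrete Space-Time -- \\
Particle Numbers and the Extent of Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\ \hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\QEDrem}{\ \hfill$\blacklozenge$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
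\newcommand{\AGL}{\mathrm{AGL}}

\begin{document}
\maketitle

\begin{abstract}
A permutation symmetric fermion system with $m$ space-time points, spin
dimension $(n,n)$ and $f$ particles is shown to exist if and only if
$f=a+b\,(m-1)$ with integers $0\le a,b\le n$. The same criterion holds for
every triply transitive outer symmetry group, with exactly three exceptions.
For all values of $m$, $n$ and $f$, we determine the largest possible order
of an outer symmetry group. In the regime $n\ll f\ll m$, the unbroken group
has index at least $\binom{m}{\lceil f/n\rceil-1}$ in the symmetric group,
and this bound is attained.
\end{abstract}

\tableofcontents

\section{Outer Symmetries of Discrete Fermion Systems} \label{sec1}

We begin by summarizing the framework of Finster~\cite{F1}. Let
$(H,\langle.|.\rangle)$ be a finite-dimensional complex space with a
non-degenerate, possibly indefinite inner product. A projector is a symmetric
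idempotent operator on $H$. The points of $M=\{1,\ldots,m\}$, $m\ge2$, label
projectors $E_x$ with
\[ E_xE_y=\delta_{xy}\,E_x\,,\qquad \sum_{x\in M}E_x=\1\,. \]
Every space $E_x(H)$ is to have the same signature $(p,q)$, called the
{\em spin dimension}. Here $p\ge0$ counts the positive and $q\ge1$ the
negative directions. The {\em fermionic projector} $P$ is a projector with
negative definite image. Its rank $f$ is the {\em number of particles}, so
that $0\le f\le qm$. These data form a {\bf discrete fermion system}. We write
$S_m$ and $A_m$ for the symmetric and the alternating group of $M$.

\begin{Def}
A group $G\subset S_m$ is an {\bf outer symmetry group} of the system if each
$\sigma\in G$ is implemented by a unitary operator $U$ on $H$, meaning that
\begin{equation} \label{outer}
UPU^{-1}=P\,,\qquad UE_xU^{-1}=E_{\sigma(x)}\quad\text{for all }x\in M\,.
\end{equation}
\end{Def}
The operators $U$ are not required to form a representation of $G$.

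The main theorem of~\cite{F1} (Theorem~9.1) concerns the case $p=q=n$. It
excludes the outer symmetry group $S_m$ if $n<f<m-1$ and
\begin{equation} \label{old}
m>3\quad(n=1)\,,\qquad m>\max\big(2n+1,\;4\lfloor\log_2n\rfloor+6\big)
\quad(n>1)\,.
\end{equation}
The theorem is restated in this form in the survey~\cite{F2}, where it is
pointed out that it says nothing about the symmetry which remains. Related
questions have been studied in frame theory. King~\cite{K} and Iverson and
Mixon~\cite{IM} showed that $m$ lines with triply transitive symmetry span a
space of dimension $1$, $m-1$ or $m$. For subspaces of higher dimension there
are many non-trivial configurations with symmetry $S_m$ or $A_m$,
see~\cite{FIJM, FGI}. We are not aware of earlier work determining which
dimensions can occur for such subspaces.

Our aim is to answer these questions for all values of the parameters. The
answers involve the sets
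\begin{equation} \label{Ddef}
D_m(q)=\big\{\,a+b\,(m-1)\;:\;a,b\in\{0,\ldots,q\}\,\big\}\,.
\end{equation}
Theorem~\ref{thmA} states that the symmetry $S_m$ is possible precisely if
$f\in D_m(q)$. In particular, condition~(\ref{old}) can be dropped.
Theorem~\ref{thmC} extends this criterion to triply transitive groups, and
Theorem~\ref{thmB} gives the exact maximal order of an outer symmetry group.
Only Theorem~\ref{thmC} relies on the classification of finite simple groups.

We will use two elementary properties of the sets~(\ref{Ddef}). First, they
increase with $q$, and
\begin{equation} \label{add}
D_m(q)+D_m(q')=D_m(q+q')\,.
\end{equation}
Second, division by $m-1$ with remainder shows that
\begin{equation} \label{div}
\ell\mid m-1\,,\quad q\ge m-1-\ell\quad\Longrightarrow\quad
\ell\,\Z\cap[0,qm]\subset D_m(q)\,.
\end{equation}
In particular, $D_m(q)=\{0,\ldots,qm\}$ if $q\ge m-2$.

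\section{Reduction to Subspaces of a Hilbert Space} \label{sec2}

Our first step is to remove the indefinite inner product from the problem.

\begin{Def}
A {\bf family} consists of a finite-dimensional Hilbert space $I$ and
subspaces $(W_x)_{x\in M}$ which span $I$. Its {\bf dimension} is $\dim I$,
and its {\bf rank} is $\max_x\dim W_x$. It is {\bf $G$-symmetric} if for each
$\sigma\in G$ there is a unitary operator $U$ on $I$ with
$UW_x=W_{\sigma(x)}$ for all $x$.
\end{Def}

\begin{Prp} \label{prpred}
For any $G\subset S_m$, the following are equivalent:
\begin{description}
\item[(i)] There is a discrete fermion system with spin dimension $(p,q)$,
$f$ particles and outer symmetry group $G$.
\item[(ii)] There is a $G$-symmetric family of dimension $f$ and rank at
most $q$.
\end{description}
\end{Prp}
\Proof Assume (i), and equip $I=P(H)$ with the scalar product
$(u|v)=-\langle u|v\rangle$. As in~\cite{DFS}, we consider the local
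correlation operators $F_x=PE_x|_I$. They satisfy
\[ (u|F_xv)=-\langle E_xu|E_xv\rangle\,,\qquad\sum_xF_x=\1\,. \]
Let $W_x$ be the span of the eigenvectors of $F_x$ with positive eigenvalue.
Then $E_x$ maps $W_x$ injectively onto a negative definite subspace of
$E_x(H)$, and so $\dim W_x\le q$. If $u$ is orthogonal to all $W_x$, then
$(u|u)=\sum_x(u|F_xu)\le0$. Hence the $W_x$ span $I$. An operator $U$ as
in~(\ref{outer}) restricts to a unitary operator on $I$ with
$UF_xU^{-1}=F_{\sigma(x)}$, which therefore maps $W_x$ onto $W_{\sigma(x)}$.

For the converse we use a Naimark dilation. Let $Q_x$ be the orthogonal
projection onto $W_x$. The operator $S=\sum_xQ_x$ is positive definite. We set
$H=\bigoplus_x(W_x\oplus Z_x)$, where $W_x$ carries the negative of its scalar
product and $Z_x$ is the standard space of signature $(p,q-\dim W_x)$. Let
$E_x$ project onto the summand labeled by $x$. The map
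$\Psi u=(Q_xS^{-1/2}u)_{x\in M}$ satisfies
$\langle\Psi u|\Psi u\rangle=-(u|u)$, and we let $P$ be the projector onto
$\Psi(I)$. If $U$ is unitary with $UW_x=W_{\sigma(x)}$ for all $x$, then $U$
commutes with $S$. The maps $U:W_x\to W_{\sigma(x)}$ and the identity maps
$Z_x\to Z_{\sigma(x)}$ combine to a unitary operator $\tilde U$ on $H$ with
$\tilde U\Psi=\Psi U$. This operator satisfies~(\ref{outer}).
\QED

Thus the parameter $p$ plays no role, and from now on we work with families.

\begin{Example} \label{exbasic} \em
There are $S_m$-symmetric families of rank one in the dimensions $1$, $m-1$
and $m$. They are given by $m$ copies of one line, by the lines through the
vertices of a regular simplex centered at the origin, and by the coordinate
axes of $\C^m$. For $0\le a,b\le q$, take the direct sum of $\min(a,b)$ copies
of the third family with $|a-b|$ copies of the first (if $a>b$) or of the
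second (if $a<b$). The result has rank $\max(a,b)$ and dimension $a+b(m-1)$.
Hence every $f\in D_m(q)$ is compatible with the symmetry $S_m$.
\QEDrem
\end{Example}

\begin{Def}
A group $G\subset S_m$ is {\bf rigid} if, for every $q$, all $G$-symmetric
families of rank at most $q$ have their dimension in $D_m(q)$.
\end{Def}
A group containing a rigid subgroup is itself rigid. In view of~(\ref{div}),
only ranks up to $m-3$ need to be considered. For rank one we have the
following known result~\cite{K, IM}, whose short proof we include.

\begin{Lemma} \label{lemgram}
Let $\Gamma$ be a Hermitian $m\times m$ matrix, $m\ge3$. Suppose that
$\Gamma_{xx}$, $|\Gamma_{xy}|$ and $\Gamma_{xy}\Gamma_{yz}\Gamma_{zx}$ are
independent of the distinct indices $x,y,z$. Then the rank of $\Gamma$ lies in
$D_m(1)=\{0,1,m-1,m\}$. In particular, if $G$ is triply transitive, every
$G$-symmetric family of rank at most one has its dimension in $D_m(1)$.
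\end{Lemma}
\Proof We may assume that $\gamma=|\Gamma_{xy}|>0$. Exchanging $y$ and $z$
conjugates the triple product, which therefore equals $\epsilon\gamma^3$ with
$\epsilon=\pm1$. After conjugation by a diagonal unitary matrix,
$\Gamma_{1x}=\epsilon\gamma$ for all $x\ne1$. The triple products with first
index $1$ then show that all off-diagonal entries equal $\epsilon\gamma$. So
the eigenvalues of $\Gamma$ have multiplicities $1$ and $m-1$. For the last
statement, take the Gram matrix of unit vectors spanning the lines $W_x$.
\QED

\section{A Decomposition into Induced Representations} \label{sec3}

In this section $G$ is triply transitive. We shall split a $G$-symmetric family
into pieces on which a subgroup acts projectively. This is a Hilbert space
version of the decomposition into simple subsystems in~\cite[Sections~4--6]{F1}.
The additional point is that triple transitivity strongly restricts the
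subgroups which can appear.

We recall some facts on projective representations of a finite group $N$
(see~\cite[Chapter~11]{Is}). Such a representation determines a class in the
Schur multiplier of $N$. If this class has order $o$, the representation lifts
to a central extension $\hat N$ of $N$ by a cyclic group of order $o$, which
acts by a faithful character. The degree of every representation of $\hat N$
with this central character is divisible by $o$. Stabilizers of points are
indicated by subscripts.

\begin{Def} \label{defblock}
A {\bf block} of $G$ consists of a doubly transitive subgroup $N\subset G$ of
index $K$, an extension $\hat N$ as above, and an irreducible unitary
representation $\rho$ of $\hat N_x$ of degree $d$ with the given central
character, such that
\begin{equation} \label{Kd}
Kd\le m-3\,.
\end{equation}
We write $X=\Ind_{\hat N_x}^{\hat N}\rho=\bigoplus_{y\in M}X_y$. The block is
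{\bf regular} if $K\dim Y\in D_m(Kd)$ for every invariant subspace $Y\subset X$.
\end{Def}

\begin{Prp} \label{prpdec}
Let $q\le m-3$ be the rank and $f$ the dimension of a $G$-symmetric family.
Then $(q,f)$ is a sum of pairs of the form $(q',mq')$ and pairs of the form
$(Kd,\,K\dim Y)$, where $Y\subset X$ is an invariant subspace belonging to a
block. Consequently, $G$ is rigid if all its blocks are regular.
\end{Prp}
\Proof Let $\mathcal A$ be the unital $*$-algebra generated by the orthogonal
projections $Q_x$ onto the $W_x$. Decomposing it into simple summands, we have
\[ \mathcal A\simeq\bigoplus_{k\in\Omega}\End(V^k)\,,\qquad
I\simeq\bigoplus_{k\in\Omega}V^k\otimes\C^{l_k}\,,\qquad
W_x\simeq\bigoplus_{k\in\Omega}V^k_x\otimes\C^{l_k}\,, \]
where the subspaces $V^k_x$, $x\in M$, span $V^k$. Conjugation by a unitary
operator implementing $\sigma$ is an automorphism of $\mathcal A$. It depends
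only on $\sigma$, because it maps $Q_x$ to $Q_{\sigma(x)}$. So $G$ acts on
$\mathcal A$ and on $\Omega$, and
\[ l_{\sigma k}=l_k\,,\qquad\dim V^{\sigma k}=\dim V^k\,,\qquad
\dim V^{\sigma k}_{\sigma(x)}=\dim V^k_x\,. \]
Fix $k$, let $N$ be its stabilizer and $K=[G:N]$, and write $V=V^k$. The orbit
of $k$ contributes to $(q,f)$ exactly $l_k$ times the pair
\[ q'=\sum_{k'\in Gk}\dim V^{k'}_x\,,\qquad f'=K\dim V\,. \]
Since $q'$ is independent of $x$, summation over $x$ gives
\begin{equation} \label{count}
mq'=K\sum_{y\in M}\dim V_y\,.
\end{equation}
The $*$-automorphisms of $\End(V)$ are inner. Thus $N$ has a projective
unitary representation on $V$ in which $\sigma$ maps $V_y$ onto $V_{\sigma(y)}$.

Choose $x$ with $V_x\ne0$. Every element of the $G_x$-orbit of $k$ contributes
to $q'$, whence $[G_x:N_x]\le q'\le m-3$. The permutation character of $G_x$ on
$M\setminus\{x\}$ is $1+\chi$, with $\chi$ irreducible of degree $m-2$. This
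degree is too large for $\chi$ to occur in the permutation character on
$G_x/N_x$. By Frobenius reciprocity, $N_x$ is transitive on $M\setminus\{x\}$.
Hence $N$ either fixes $x$ or is doubly transitive.

Suppose that $N$ fixes $x$. Then $V_y=0$ for $y\ne x$, since otherwise the
same argument would show that $N_y$ moves $x$. Thus $V=V_x$, and~(\ref{count})
yields $f'=mq'$.

Suppose that $N$ is doubly transitive. Then $q'=K\dim V_x$. Decompose
$V_x=\bigoplus_i\rho_i$ into irreducible representations of $\hat N_x$. As the
translates of $V_x$ span $V$, the representation $V$ is a quotient of
$\bigoplus_i\Ind\rho_i$. By complete reducibility, $V\simeq\bigoplus_iY_i$ with
invariant subspaces $Y_i\subset\Ind\rho_i$. This gives the pairs of the second
kind. The last assertion follows from~(\ref{add}).
\QED

By~(\ref{add}), a block is regular if $\dim Y\in D_m(d)$ for all invariant
subspaces $Y$. This yields a first criterion.

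\begin{Lemma} \label{lemone}
A block with $d=1$ and $N$ triply transitive is regular.
\end{Lemma}
\Proof The group $\hat N$ acts on $X=\C^M$ by unitary monomial matrices, which
commute with the orthogonal projection onto $Y$. Hence Lemma~\ref{lemgram}
applies to this projection.
\QED

\section{Examples: Exceptional Outer Symmetries} \label{sec4}

The examples of this section account for all exceptions in our theorems.
Several of them use the following standard construction (cf.~\cite{FIJM}).
If $Y$ is an invariant subspace of a representation $X=\bigoplus_yX_y$ induced
from a point stabilizer, then the orthogonal projections of the $X_y$ to $Y$
form a symmetric family of dimension $\dim Y$ and rank at most $\dim X_y$.
Character tables of particular groups are taken from~\cite{Atlas}.

\begin{Example} \label{expoly} \em {\bf (Regular polyhedra)}
Four lines in $\C^2$ whose Bloch vectors form a regular tetrahedron have the
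symmetry $A_4$ (see~\cite{DFS, F2}). The six diagonals of the icosahedron span
$\C^3$ and have the symmetry $\PSL_2(5)$. This realizes $(m,q,f)=(4,1,2)$ and
$(6,1,3)$.
\QEDrem
\end{Example}

\begin{Example} \label{exA6} \em {\bf (The group $A_6$ on six points)}
The basic spin representation of $2.A_6$ has degree four. On the stabilizer
$2.A_5$ it splits into two representations of degree two. The representation
induced from one of them therefore has invariant subspaces of dimensions $4$
and $8$. We obtain $A_6$-symmetric families with $(q,f)=(2,4)$ and $(2,8)$.
(Six planes in $\C^4$ with this symmetry also appear in~\cite{FGI}.) Adding
families from Example~\ref{exbasic} gives $(q,f)=(3,4)$, $(3,9)$ and $(3,14)$.
In none of these cases does $f$ lie in $D_6(q)$.
\QEDrem
\end{Example}

\begin{Example} \label{exM10} \em {\bf (The group $M_{10}$ on ten points)}
The group $G=M_{10}$ contains $L=\PSL_2(9)$ with index two, and the triple
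cover $\hat L$ lies in a central extension $\hat G=3.M_{10}$. For a fixed
faithful central character, $\hat L$ has exactly two irreducible characters
$\pi,\pi'$ of degree three. They agree on all elements of order prime to five.
Since $\hat L_x$ has order $108$, they have the same restriction $\rho_0$ to
$\hat L_x$. This restriction is irreducible, being faithful on the non-abelian
subgroup of order $27$.

The pair $\{\pi,\pi'\}$ is invariant under $\hat G$. Hence $\rho_0$ is
invariant under $\hat G_x$ and extends to a character $\rho$ of this group.
The restriction of $\Ind\rho$ to $\hat L$ contains $\pi$ and $\pi'$ exactly
once each, and their sum is a $\hat G$-invariant subspace. This realizes
$(q,f)=(3,6)$, although $6\notin D_{10}(3)$.
\QEDrem
\end{Example}

\begin{Example} \label{exA7} \em {\bf (The group $2^4{:}A_7$ on sixteen points)}
Let $M=\F_2^4$ and $G=2^4{:}A_7$. The subgroup $A_6\subset A_7$ is the derived
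group of the symplectic group of a form $B$. It permutes the six quadratic
forms $\theta$ of minus type with polarization $B$. The sixteen vectors
$\big((-1)^{\theta(x)}\big)_\theta$, $x\in M$, span $\C^6$. The corresponding
lines $V_x$ are permuted by $A_6$. They are also permuted by the translations,
because $\theta(x+t)=\theta(x)+\theta(t)+B(x,t)$. So this classical family is
symmetric under $N=2^4{:}A_6$.

Let $g_1,\ldots,g_7$ represent the cosets in $G/N$. Then the subspaces
$W_x=\bigoplus_iV_{g_i^{-1}x}$ form a $G$-symmetric family with
$(q,f)=(7,42)$. Again, $42\notin D_{16}(7)$.
\QEDrem
\end{Example}

\section{The Particle Numbers of Permutation Symmetric Systems} \label{sec5}

The families of Example~\ref{exbasic} are built from two kinds of states. The
number $a$ counts states which are constant over space-time. The number $b$
counts shells of $m-1$ states, obtained by putting one particle at every point
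and removing the constant state. Both kinds appear in the proof
of~\cite[Lemma~9.3]{F1}. Many other permutation symmetric systems exist, but
according to the next theorem they never produce a new particle number.

\begin{Thm} \label{thmA}
Let $m\ge2$, $p\ge0$ and $q\ge1$. A discrete fermion system with $m$ points,
spin dimension $(p,q)$, $f$ particles and outer symmetry group $S_m$ exists if
and only if
\[ f=a+b\,(m-1)\qquad\text{with}\qquad a,b\in\{0,\ldots,q\}\,. \]
If $m\ne4,6$, the same is true with $A_m$ in place of $S_m$.
\end{Thm}

\begin{Corollary}
No system of spin dimension $(n,n)$ with $n<f<m-1$ has the outer symmetry
group $S_m$.
\end{Corollary}

For $q\le m-2$, exactly $(q+1)^2$ of the $qm+1$ possible particle numbers are
compatible with the permutation symmetry. By Examples~\ref{expoly}
and~\ref{exA6}, the groups $A_4$ and $A_6$ really must be excluded.

We need the following facts on irreducible projective representations.
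\begin{description}
\item[(R1)] For $k\ge8$, the multiplier of $A_k$ has order two, and every
degree greater than one is at least $k-1$. More precisely, the lower bound is
$k-1$ for ordinary representations~\cite{Ra} and $2^{\lfloor k/2\rfloor-1}$
for spin representations~\cite{KT}.
\item[(R2)] For $k=4,6,7$, the degrees $d$ of $A_k$ with $2\le d\le k-2$ are
as follows~\cite{Atlas}:
\[ \begin{array}{c|cccc}
k&4&6&6&7\\ \hline
d&2&3&4&4\\
\text{order of the class}&2&3&2&2
\end{array} \]
\item[(R3)] The spin degrees of $A_8$ up to $32$ are $8$ and $24$. The group
$S_5$ has no projective degree $2$ or $3$~\cite{Atlas}.
\end{description}

\noindent{\em Proof of Theorem~\ref{thmA}.}
In view of Proposition~\ref{prpred} and Example~\ref{exbasic}, we must show
that the groups in question are rigid. For $m\le3$ this follows
from~(\ref{div}). For $S_4$ only rank one matters, and Lemma~\ref{lemgram}
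applies. In the remaining cases we use Proposition~\ref{prpdec}.

\medskip
\noindent{\bf First case}: $m=5$ or $m\ge7$. It suffices to treat $G=A_m$,
which is triply transitive. It has no proper subgroup of index less than $m$,
so every block has $N=G$ and $K=1$. By Lemma~\ref{lemone} we may assume that
$2\le d\le m-3$. Applying (R1) and (R2) to $N_x=A_{m-1}$ leaves only
\[ (m,d)=(5,2)\,,\quad(7,3)\,,\quad(7,4)\,,\quad(8,4)\,. \]
In the first three cases, the order $o$, and with it $\dim Y$, is divisible by
$\ell=2$, $3$ and $2$, respectively. In each of them $\ell\mid m-1$ and
$d=m-1-\ell$. Thus $\dim Y\in D_m(d)$ by~(\ref{div}). In the last case, $X$ is
a spin representation of $A_8$ of dimension $32$. By (R3), $\dim Y=8b=b+7b$
with $b\le4$, and so $\dim Y\in D_8(4)$.

\medskip
\noindent{\bf Second case}: $G=S_6$. Now $Kd\le3$, and hence $N=S_6$ or
$N=A_6$. For $N=S_6$ we have $d=1$ by (R3). For $N=A_6$ we have $K=2$, which
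also forces $d=1$. Both groups are triply transitive, so that all blocks are
regular by Lemma~\ref{lemone}.
\QED

\section{Triply Transitive Outer Symmetries} \label{sec6}

It is natural to ask how much of the permutation group is needed for
Theorem~\ref{thmA}. For $m\ge4$, double transitivity is necessary. Indeed,
otherwise the permutation representation on $\C^M$ has an invariant subspace of
dimension between $2$ and $m-2$, which gives a family of rank one.
Example~\ref{expoly} shows that double transitivity is not sufficient. We do
not classify the rigid groups among the doubly transitive ones. For triply
transitive groups, however, the answer is complete.

\begin{Thm} \label{thmC}
Let $G\subset S_m$ be triply transitive and different from $A_6$ on $6$
points, $M_{10}$ on $10$ points and $2^4{:}A_7$ on $16$ points. Then a discrete
fermion system with spin dimension $(p,q)$, $f$ particles and outer symmetry
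group $G$ exists if and only if $f\in D_m(q)$. For each of the three excluded
groups this statement is false.
\end{Thm}

The last assertion is contained in Examples~\ref{exA6}--\ref{exA7}. By the
classification of multiply transitive groups (see~\cite[Sections~7.3, 7.4]{Ca}),
a triply transitive group which does not contain $A_m$ is one of the following:
\begin{itemize}
\item $\AGL_k(2)$ with $m=2^k$, $k\ge3$, or $2^4{:}A_7$ with $m=16$;
\item a group between $\PSL_2(r)$ and $\mathrm{P\Gamma L}_2(r)$, with $m=r+1$
and $r\ge5$;
\item $M_{11}$ with $m=11$ or $12$, or $M_{12}$, $M_{22}$,
$\mathrm{Aut}(M_{22})$, $M_{23}$, $M_{24}$ in the natural action.
\end{itemize}
We treat these three types in turn. Schur multipliers and minimal indices of
subgroups are taken from~\cite[Theorems~5.1.4, 5.2.2]{KL} and~\cite{Atlas}.

\begin{Lemma} \label{lemaff}
The groups $\AGL_k(2)$, $k\ge3$, are rigid.
\end{Lemma}
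\Proof For a block, $K=[G_x:N_x]\le2^k-3$. The only proper subgroups of
$\GL_k(2)$ of such small index are the subgroups $A_7\subset\GL_4(2)\simeq A_8$.
In that case $K=8$ and $d=1$, the group $N$ is triply transitive, and
Lemma~\ref{lemone} applies. So let $N=G$.

Let $T$ be the translation group, which we identify with $M$, and let $\hat T$
be its preimage in $\hat N$. Commutators in $\hat T$ define an alternating
bicharacter on $T$ which is invariant under $\GL_k(2)$. Since $k\ge3$, it is
trivial, and $\hat T$ is abelian. Let $\Xi$ be the set of the $m$ characters of
$\hat T$ which extend the central character. As $T$ acts regularly on $M$, each
of them occurs in $X$ with multiplicity $d$.

For an $\hat N$-orbit $O\subset\Xi$, choose lifts $\hat s$ of the elements
$s\in T$ and set
\[ \Gamma_{st}=\sum_{\psi\in O}\psi(\hat s\,\hat t^{-1})\,. \]
This Hermitian matrix has rank $\#O$. Its diagonal entries, the absolute values
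of its entries and its triple products do not depend on the lifts. They are
invariant under $T$ and under $\GL_k(2)$. Lemma~\ref{lemgram} gives
$\#O\in\{1,m-1,m\}$. The group $\hat N$ does not fix all elements of $\Xi$,
because it acts non-trivially on their quotients. So $\Xi$ is either one orbit
or the union of two orbits of sizes $1$ and $m-1$. The multiplicities in $Y$
are constant on orbits and at most $d$. In both cases it follows that
$\dim Y\in D_m(d)$.
\QED

\begin{Lemma} \label{lemproj}
Let $\PSL_2(r)\subset G\subset\mathrm{P\Gamma L}_2(r)$ be triply transitive,
$r\ge5$. If $G\ne M_{10}$, then $G$ is rigid.
\end{Lemma}
\Proof Set $L=\PSL_2(r)$ and $x=\infty$. Let $T\subset L_x$ be the translation
group. It is normal in $G_x$ and acts regularly on $M\setminus\{x\}$. Consider
a block, so that $Kd\le r-2$.

We first show that $L\subset N$. The group $L$ has no proper subgroup of index
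less than $r$, except for the subgroups $A_5\subset\PSL_2(9)$. If $r=9$, then
$9$ divides $\#N$ by double transitivity, and $G/L$ is a $2$-group. So $9$
divides $\#(L\cap N)$, which excludes $A_5$.

\medskip
\noindent{\bf First case}: $r=9$ and $3\mid o$. Since $T$ is a Sylow
$3$-subgroup of $N$, the class restricts non-trivially to $T$. Thus $3$ divides
both $d$ and $\dim Y$, and $Kd\in\{3,6\}$. If $Kd=6$, the block is regular
by~(\ref{div}). If $Kd=3$, then $N=G$, and $G_x$ preserves a non-trivial
alternating bicharacter on $T\simeq\F_3^2$. Multiplication by a generator of
$\F_9^\times$ has determinant $-1$ over $\F_3$, so $G$ does not contain
$\PGL_2(9)$. The only such triply transitive group is $M_{10}$, which was
excluded.

\medskip
\noindent{\bf Second case}: $r\ne9$ or $3\nmid o$. The projective action of
$L$ on $X$ lifts to a linear representation of $\SL_2(r)$. The lift is unique
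because $\SL_2(r)$ is perfect, and so it is compatible with conjugation by
$\hat N$. Restricting it to the unipotent matrices, we get a linear action of
$T$ on $X$ which is normalized by $\hat N_x$.

The group $G_x$ is transitive on the non-trivial elements of $T$, and hence on
the non-trivial characters of $T$. Every $N_x$-orbit of such characters thus
has at least $(r-1)/K>d$ elements. It follows that $T$ acts trivially on $X_x$.
The sum of the other $X_y$ consists of $d$ copies of the regular representation
of $T$. Therefore the trivial character has multiplicity $2d$ in $X$, and every
other character has multiplicity $d$.

Let $Y$ be invariant, $0\ne Y\ne X$. Since $\rho$ is irreducible, both $Y$ and
$Y^\perp$ project onto $X_x$. So each contains the trivial character at least
$d$ times, and hence exactly $d$ times. Let $b_\psi\le d$ be the multiplicity
in $Y$ of a non-trivial character $\psi$, and let $g_1,\ldots,g_K$ represent
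$G_x/N_x$. The integer $b=\sum_ib_{g_i^{-1}\psi}\le Kd$ is a $G_x$-invariant
function of $\psi$, and is therefore constant. Summing over $\psi$ gives
$K\sum_\psi b_\psi=(r-1)\,b$. We conclude that
\[ K\dim Y=Kd+(r-1)\,b=(Kd-b)+b\,(m-1)\;\in\;D_m(Kd)\,. \]
Thus the block is regular.
\QED

\begin{Lemma} \label{lemmat}
The Mathieu groups in the above list are rigid.
\end{Lemma}
\Proof Since $M_{12}$ contains the triply transitive $M_{11}$, and
$\mathrm{Aut}(M_{22})$ contains $M_{22}$, we need only consider $M_{11}$,
$M_{22}$, $M_{23}$ and $M_{24}$. These groups have no proper subgroup of index
at most $m-3$, so that $N=G$. By Lemma~\ref{lemone} we may assume that
$2\le d\le m-3$. All degrees below are from~\cite{Atlas}.

If $\rho$ stays irreducible on $\hat N_{xy}$, then Mackey's formula gives
$\dim\End_{\hat N}(X)\le2$, and $X$ has at most two irreducible summands. With
$\chi$ as in the proof of Proposition~\ref{prpdec}, the restriction is reducible
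precisely if $\chi$ occurs in $\rho\otimes\bar\rho$. This gives the criterion
\begin{description}
\item[$(*)$] If $d^2-m+1$ is not a (possibly empty) sum of degrees of
non-trivial ordinary irreducible characters of $N_x$, then $X$ has at most two
irreducible summands.
\end{description}

The multipliers of $M_{11}$, $M_{23}$ and $M_{24}$ are trivial. For $m=11$,
$23$, $24$, the stabilizers are $M_{10}$, $M_{22}$, $M_{23}$. Their smallest
degrees greater than one are $9$, $21$, $22$, so no block with $d\ge2$ exists.

For $M_{11}$ on twelve points, the stabilizer $\PSL_2(11)$ has the non-trivial
degrees $5,10,11,12$. So $d=5$, and $(*)$ applies because $14$ is not a sum of
these degrees. The degrees of $M_{11}$ are $1,10,11,16,44,45,55$. Hence $X$
splits as $60=16+44$, and both summands lie in $D_{12}(5)$.

It remains to treat $M_{22}$. Its multiplier is cyclic of order $12$ and
restricts injectively to the stabilizer $\PSL_3(4)$. The following table lists
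all possibilities with $2\le d\le19$.
\[ \begin{array}{c|c|l|l}
d&o&\text{faithful degrees of $o.M_{22}$ up to $22d$}&\text{splitting of }X\\
\hline
6&6&66,\ 120,\ 126&66+66\\
8&4&56,\ 144,\ 160,\ 176&176\\
10&2&10,\ 56,\ 120,\ 126,\ 154,\ 210&10+210\\
15&3&21,\ 45,\ 99,\ 105,\ 210,\ 231,\ 330&330\ \text{ or }\ 99+231
\end{array} \]
In the first two rows the splitting is forced by the degrees. In the last two
it is forced once we know that there are at most two summands. For $d=10$ this
follows from $(*)$, since $79$ is not a sum of the non-trivial degrees
$20,35,45,63,64$ of $\PSL_3(4)$. For $d=15$, note that
$N_{xy}=2^4{:}\SL_2(4)$ is transitive on the fifteen non-trivial characters of
$2^4$. As $o=3$, the group $2^4$ lifts to a normal subgroup of $\hat N_{xy}$.
It acts non-trivially in $\rho$ because $\PSL_3(4)$ is simple. By Clifford's
theorem, $\rho$ is irreducible on $\hat N_{xy}$.

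Finally, $66=3+3\cdot21$, $210=10\cdot21$, $99=15+4\cdot21$ and
$231=11\cdot21$. Thus $\dim Y\in D_{22}(d)$ in every row.
\QED

\noindent{\em Proof of Theorem~\ref{thmC}.}
The triply transitive groups containing $A_m$, other than $A_6$, are rigid by
Theorem~\ref{thmA}. The remaining groups are covered by
Lemmas~\ref{lemaff}--\ref{lemmat}. Proposition~\ref{prpred} and
Example~\ref{exbasic} now give the assertion.
\QED

\section{The Extent of Spontaneous Symmetry Breaking} \label{sec7}

Suppose that $f\notin D_m(q)$, so that the permutation symmetry must be broken.
One way to retain much of it is to single out $j$ points, which are left empty
or are completely filled, and to keep the system symmetric on the other $m-j$
points. We shall prove that, apart from seven small cases, nothing better is
possible.

For $f\in D_m(q)$ we set $j=0$. Every other $f\in\{0,\ldots,qm\}$ has a unique
representation $f=a+b(m-1)$ with $0\le b<q<a<m-1$, and we set
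\begin{equation} \label{jdef}
j=\min\left(\left\lceil\frac{a-q}{q-b}\right\rceil,\;
\left\lceil\frac{m-1-a}{b+1}\right\rceil\right).
\end{equation}

\begin{Thm} \label{thmB}
Let $m\ge2$, $p\ge0$, $q\ge1$ and $0\le f\le qm$. Among all discrete fermion
systems with these parameters, the largest order of an outer symmetry group is
\[ j!\,(m-j)!\,, \]
and it is attained by $S_j\times S_{m-j}$. The only exceptions are the
following seven triples, for which the largest order is as indicated.
\[ \begin{array}{l|c|c}
(m,q,f)&\text{largest order}&\text{attained by}\\ \hline
(4,1,2)&12&A_4\\
(6,1,3)&60&\PSL_2(5)\\
(6,2,4),\ (6,2,8),\ (6,3,4),\ (6,3,9),\ (6,3,14)&360&A_6
\end{array} \]
\end{Thm}

Specializing to the range considered in~\cite{F1}, where $b=0$, we obtain:

\begin{Corollary}
Let the spin dimension be $(n,n)$, and assume that $n<f<m-1$ and $m\ne4,6$.
Then every outer symmetry group $G$ satisfies
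\[ [S_m:G]\;\ge\;\binom mj\qquad\text{with}\qquad
j=\min\big(\lceil f/n\rceil-1,\;m-1-f\big)\,. \]
For all such $m$, $n$ and $f$ there is a system for which equality holds.
\end{Corollary}
For fixed $n$ and the scaling $f\sim m^{3/4}$ proposed in~\cite{F1}, the
logarithm of the smallest index is thus of the order $m^{3/4}\log m$.

We prepare the proof with two lemmas.

\begin{Lemma} \label{lemj}
The number $j$ is the least $i\ge0$ with $f\in D_{m-i}(q)+\{0,\ldots,qi\}$. If
$j\ge1$, then
\begin{equation} \label{jbound}
j\,(q+1)\le m-2\,,
\end{equation}
and $f$ or $f-qj$ lies in $D_{m-j}(q)$.
\end{Lemma}
\Proof We may assume that $f\notin D_m(q)$. For $i<m$, the set
$D_{m-i}(q)+\{0,\ldots,qi\}$ is the union of the integer intervals
\[ J_c(i)=\big[\,c\,(m-1-i),\;c\,(m-1-i)+q\,(i+1)\,\big]\,,\qquad
c=0,\ldots,q\,. \]
Both endpoints are non-decreasing in $c$, and $J_c(i)$ grows with $i$. Since
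$f$ lies between $J_b(0)$ and $J_{b+1}(0)$, it belongs to the union exactly if
it belongs to $J_b(i)$ or $J_{b+1}(i)$. This means that $a-q\le(q-b)\,i$ or
$m-1-a\le(b+1)\,i$, proving the first claim. Both inequalities fail for
$i=j-1$, so
\[ (j-1)(q-b)\le a-q-1\,,\qquad(j-1)(b+1)\le m-2-a\,. \]
Adding them gives~(\ref{jbound}).

Finally, choose $c$ with $f\in J_c(j)\setminus J_c(j-1)$. Then
$t=f-c\,(m-1-j)$ satisfies $0\le t<c$ or $c<t-qj\le q$. This proves the last
claim.
\QED

\begin{Lemma} \label{lemwr}
Let $m=2h\ge6$. A family of rank one which is symmetric under $S_h\wr S_2$ has
dimension $f\le2$ or $f\ge m-2$.
\end{Lemma}
\Proof Let $M_1,M_2$ be the two halves of $M$, and let $\Gamma$ be the Gram
matrix of unit vectors spanning the lines. The number $\gamma=|\Gamma_{xy}|$ is
the same for all $x\in M_1$ and $y\in M_2$. If $\gamma=0$, then $f\in2D_h(1)$
by Lemma~\ref{lemgram}, and we are done.

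Let $\gamma>0$. For distinct $x,x'\in M_1$ and distinct $y,y'\in M_2$, the
number
\[ \epsilon=\gamma^{-4}\,\Gamma_{xy}\Gamma_{yx'}\Gamma_{x'y'}\Gamma_{y'x} \]
is independent of the four points. For fixed $y,y'$ it has the form
$\phi(x)\,\overline{\phi(x')}$ with $|\phi|=1$. Using three points of $M_1$, we
find $\epsilon^2=\epsilon$, and thus $\epsilon=1$. Hence the phases of the
vectors can be chosen such that $\Gamma_{xy}=\gamma$ for all $x\in M_1$,
$y\in M_2$. The invariance of the triple products now shows that all
off-diagonal entries within the two halves coincide. So $\Gamma$ acts as a
scalar on the $(m-2)$-dimensional space of vectors which sum to zero on each
half. Its rank is therefore at most $2$ or at least $m-2$.
\QED

We also use the following theorem on subgroups of small index, which goes back
to Jordan and Liebeck~\cite[Theorem~5.2A]{DM}. Let $m\ge5$ and $1\le j\le m/2$.
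If $G_0\subset A_m$ has index less than $\binom mj$, then one of the following
holds:
\begin{description}
\item[(A)] $G_0$ contains all even permutations fixing pointwise a certain set
$\Delta$ with $\#\Delta<j$.
\item[(B)] $m=2h$, and $G_0$ is the stabilizer in $A_m$ of a partition into two
halves. Its index is $\frac12\binom mh$.
\item[(C)] The pair $(m,[A_m:G_0])$ is $(5,6)$, $(6,15)$ or $(9,120)$, or else
$G_0$ is $\PSL_2(5)$, $\PSL_3(2)$ or $\AGL_3(2)$ on $6$, $7$ or $8$ points,
respectively.
\end{description}

\noindent{\em Proof of Theorem~\ref{thmB}.}
By Proposition~\ref{prpred} we may argue with families, and by
Example~\ref{exbasic} we may assume that $j\ge1$. Lemma~\ref{lemj} provides an
$S_{m-j}$-symmetric family of dimension $f$ or $f-qj$ on $m-j$ points. At the
other $j$ points we put zero subspaces in the first case, and new mutually
orthogonal summands of dimension $q$ in the second. This realizes
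$S_j\times S_{m-j}$. The groups in the table are realized by
Examples~\ref{expoly} and~\ref{exA6}, and their orders exceed $j!\,(m-j)!$.

By~(\ref{jbound}) we have $m\ge4$. If $m=4$, then $(q,f)=(1,2)$. As $S_4$ is
excluded by Theorem~\ref{thmA}, the largest order is $12$.

Now let $m\ge5$, and consider a $G$-symmetric family of dimension $f$ and rank
at most $q$ with $[S_m:G]<\binom mj$. We must show that the parameters and the
group are among those in the table. By~(\ref{jbound}) we have $j\le m/2-1$. The
group $G_0=G\cap A_m$ has index less than $\binom mj$ in $A_m$, and we go
through the three alternatives.

\medskip
\noindent{\bf Case (A).} Let $i=\#\Delta<j$. The subspaces $W_x$ with
$x\notin\Delta$ form an $A_{m-i}$-symmetric family in their span. Its dimension
$f'$ satisfies $f'\le f\le f'+qi$. Lemma~\ref{lemj} shows that
$f'\notin D_{m-i}(q)$. Since $m-i\ge m/2+2>4$, Theorem~\ref{thmA} and
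Lemma~\ref{lemgram} force $m-i=6$ and $q\ge2$. Then~(\ref{jbound}) gives
\[ 6\;\ge\;m-j+1\;\ge\;\frac{2m+5}{3}\,, \]
so that $m=6$ and $i=0$. As $S_6$ is excluded, $G=A_6$. The condition
$f\notin D_6(q)$ leaves $q=2$ with $f\in\{3,4,8,9\}$, and $q=3$ with
$f\in\{4,9,14\}$.

If $q=2$, the decomposition of Proposition~\ref{prpdec} must consist of a
single block with $K=1$ and $d=2$, because the blocks with $d=1$ are regular.
The two-dimensional irreducible projective representations of $A_5$ have a
class of order two. Hence $f$ is even. We are left with the five triples in
the last row of the table.

\medskip
\noindent{\bf Case (B).} Since $\binom mj<\binom mh$, the group $G$ is larger
than $G_0$. It normalizes $G_0$, and the partition is determined by the orbits
of a point stabilizer of $G_0$, which have sizes $1$, $h-1$, $h$. Therefore
$G=S_h\wr S_2$, and $\binom mj>\frac12\binom mh$.

Suppose that $q\ge2$. Then $t=h-j\ge(h+2)/3$ by~(\ref{jbound}), and
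\[ \binom mj\Big/\binom mh\;=\;\prod_{s=1}^t\frac{h-t+s}{h+s}
\;\le\;\Big(\frac h{h+t}\Big)^t\;\le\;\Big(\frac34\Big)^t\,. \]
This is less than $1/2$ if $t\ge3$. If $t\le2$, then $(m,j)=(6,1)$ or $(8,2)$,
and the quotient equals $3/10$ or $2/5$. We conclude that $q=1$. Moreover,
$j\ge2$ because $\frac12\binom mh\ge m$. Now~(\ref{jdef}) reads
$j=\min(f-1,\,m-1-f)$. Thus $3\le f\le m-3$, contradicting Lemma~\ref{lemwr}.

\medskip
\noindent{\bf Case (C).} For $m=5,6,7,8,9$, the bound~(\ref{jbound}) gives
$\binom mj\le5,\,15,\,21,\,56,\,84$, respectively. This rules out the three
listed pairs. The groups $\PSL_3(2)\subset S_7$ and $\AGL_3(2)\subset S_8$ are
their own normalizers, so in these cases $G=G_0$ has index $30$. For $m=7$ this
is impossible. For $m=8$ it requires $j=3$ and hence $q=1$, which is excluded
by Lemma~\ref{lemgram} because $\AGL_3(2)$ is triply transitive.

Finally, let $G_0=\PSL_2(5)$, which has index $6$ in $A_6$. Then $j=2$, and so
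$q=1$ and $f=3$. The normalizer $\PGL_2(5)$ is triply transitive and is again
excluded by Lemma~\ref{lemgram}. Hence $G=\PSL_2(5)$, which is the second row
of the table.
\QED

\end{document}
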